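\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\ff}{\mathfrak{f}}
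\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\Sym}{\R^{d\times d}_{\mathrm{sym}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\seg}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Data-driven fluids below the compactness exponent]{Data-driven viscous fluid mechanics below the compactness exponent -- the stationary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the data-driven formulation of stationary incompressible flow with inertia, in which the distance to a set of strain-stress data is minimised under the balance laws. For strains in $L_p$, Lienstromberg, Schiffer and Schubert found the $\Gamma$-limit under convergence of the data when $p>3d/(d+2)$. We prove that their formula holds for $p>2(d-1)/(d+1)$, and hence for every $p>1$ in two and three dimensions. This threshold is sharp: below it the balance of momentum disappears in the limit, and we identify the resulting functional. In part of our range the velocity need not be square integrable, and the momentum equation is read as a balance of torque on spheres. As an application, for monotone constitutive laws we obtain stationary solutions in this sense for all $p>2(d-1)/(d+1)$. They are distributional solutions for $p\ge 2d/(d+2)$, the endpoint included.
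\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the range of growth exponents for which the data-driven description of a viscous fluid is stable under convergence of the data. A steady incompressible flow in a domain $\Omega\subset\R^d$, $d\ge2$, has a velocity $u$, a pressure $\pi$, a strain rate $\epsilon$ and a viscous stress $\ts$. The last two take values in the space $Y$ of symmetric trace-free matrices. Whatever the material, these fields obey the \emph{differential constraints}
\begin{equation}\label{eq:NS}
\begin{cases}
\epsilon=Du:=\tfrac12(\nabla u+\nabla u^T)\\
\Div u=0\\
\Div(u\otimes u)-\Div\ts+\nabla\pi=f,
\end{cases}
\end{equation}
where $f$ is a given force. We take $\epsilon\in L_p$ and $\ts\in L_q$ with $1<p<\infty$ and $1/p+1/q=1$. Three exponents play a role:
\[
p_\ast:=\frac{2(d-1)}{d+1}\;<\;\frac{2d}{d+2}\;<\;\frac{3d}{d+2}.
\]
For $d=3$ they equal $1$, $6/5$ and $9/5$. Above the largest one, $u\mapsto u\otimes u$ is compact from $W^1_p$ to the stress space $L_q$. Above the middle one, it is compact into $L_1$.

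\subsection{The PDE-Based Approach -- Known Exponents.}
Classically, \eqref{eq:NS} is closed by a monotone constitutive law such as $\ts=|\epsilon|^{p-2}\epsilon$. Values of $p$ close to $1$ describe strongly shear-thinning fluids. Monotone operator theory yields weak solutions for $p\ge 3d/(d+2)$ \cite{Lions}. By Lipschitz truncation, \textsc{Frehse, M\'alek \& Steinhauer} \cite{FMS} reached $p>2d/(d+2)$; see also \cite{DMS,BDF} and, for implicit laws, \cite{BGMS}. We know of no existence result for the stationary three-dimensional problem with general forces and $p\le 6/5$. For time-dependent flows with $p<2d/(d+2)$, \textsc{Burczak, Modena \& Sz\'ekelyhidi} \cite{BMS} showed by convex integration that Leray--Hopf solutions are not unique.

\subsection{The Data-Driven Approach.}
Following work in solid mechanics \cite{KO,CMO}, \textsc{Lienstromberg, Schiffer \& Schubert} \cite{LSS} replace the constitutive law by data sets $\D_n\subset Y\times Y$ and minimise
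\begin{equation}\label{eq:In}
I_n(v)=\begin{cases}\int_\Omega\dist(v,\D_n)\dd x,& v=(\epsilon,\ts)\in\Cc\\ \infty,&\text{else.}\end{cases}
\end{equation}
The set $\Cc$ encodes \eqref{eq:NS} and the boundary conditions. Their main theorem for fluids with inertia \cite[Theorem 5.15]{LSS} assumes $p>3d/(d+2)$ and uniformly coercive data sets $\D_n\to\D$. It asserts that $I_n$ $\Gamma$-converges in the weak topology of $L_p\times L_q$ to
\begin{equation}\label{eq:Istar}
I^\ast(v)=\begin{cases}\int_\Omega\Q_\A\dist(v,\D)\dd x,& v\in\Cc\\ \infty,&\text{else,}\end{cases}
\end{equation}
where $\Q_\A$ is the quasiconvex envelope belonging to the linear part $\A$ of \eqref{eq:NS}.

The closest later work known to us is that of \textsc{Schiffer \& Xylander} \cite{SX} on the time-dependent problem. For $\A$-quasiconvex integrands and $p>2d/(d+2)$, they prove lower-semicontinuity and find minimisers among the fields that satisfy an energy inequality.

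\subsection{Mathematical Approach and Main Results.}
Write $f=\Div F$ with $F$ symmetric. The momentum equation says that the divergence of $T=\ts+F-u\otimes u$ is a gradient. For integrable $T$ and simply connected $\Omega$ this is equivalent to
\begin{equation}\label{eq:torque}
\int_{\partial B}(T\nu)\wedge\nu\dd\mathcal H^{d-1}=0\quad\text{for almost every ball }B\subset\subset\Omega,
\end{equation}
see Lemma \ref{l:torque}. Condition \eqref{eq:torque} is the balance of angular momentum. It does not contain the pressure, and it only requires $u$ to be square integrable on spheres, which is true for $p\ge p_\ast$. We use it to define $\Cc$. Thus $\Cc$ has its usual meaning for $p\ge 2d/(d+2)$ and, more generally, whenever $u\in L_2$. Under Dirichlet boundary conditions we prove the following.

\begin{itemize}
\item \textbf{$\Gamma$-convergence} (Theorem \ref{t:main}\ref{main1}): If $p>p_\ast$ and $\D_n\to\D$, then $I_n$ $\Gamma$-converges to $I^\ast$. For $d=2,3$ this covers all $p\in(1,\infty)$. No coercivity of the $\D_n$ is needed. Coercivity of $\D$ only serves to turn approximate recovery sequences into exact ones.
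\item \textbf{Sharpness} (Theorem \ref{t:main}\ref{main2}): If $p<p_\ast$, the $\Gamma$-limit is a different integral functional, whose domain is not restricted by the momentum equation.
\end{itemize}
The mixed no-slip and Navier-slip conditions of \cite{LSS} are covered for $p>2d/(d+2)$ in Corollary \ref{c:mixed}.

Each of the two $\Gamma$-convergence inequalities needs a new tool. For the lower bound, $u_n\otimes u_n$ need not even be bounded in $L_1$. For the upper bound, adding a smooth oscillation $w$ to $u$ creates the stress $u\otimes w+w\otimes u$, which for small $p$ need not lie in $L_q$.
\begin{itemize}
\item \textbf{Compactness} (Theorem \ref{t:compact}): For $p>p_\ast$, the constraint \eqref{eq:torque} is weakly closed, and it forces $\curl\Div\ts_n$ to converge strongly in a negative Sobolev space of order two.
\item \textbf{Solenoidal cut-off} (Theorem \ref{t:cutoff}): Given $u\in W^1_p$ and $s<\infty$, a smooth solenoidal field can be approximated in $W^1_p$ by solenoidal fields $\tilde w$ with $|u||\tilde w|\in L_s$.
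\end{itemize}
The first is a concentration-cancellation result of the kind that \textsc{DiPerna \& Majda} \cite{DM} discovered for steady planar Euler flows.

For $p<3d/(d+2)$ the equation cannot be tested with $u$, and the coercivity proof of \cite{LSS} is not available. In the spirit of \cite{SX}, we therefore penalise violations of the energy inequality. The penalty vanishes on $\Cc$ if $p\ge3d/(d+2)$. Under the no-slip condition and for $p>p_\ast$, we obtain:
\begin{itemize}
\item \textbf{Convergence of minimisers} (Theorem \ref{t:min}): The penalised functionals are equi-coercive and $\Gamma$-converge, provided the data sets are uniformly coercive.
\item \textbf{Consistency and existence} (Theorem \ref{t:exist}): If $\D$ is a coercive maximal monotone graph, the limit problem has minimum zero, and its minimisers are the solutions of the PDE that satisfy the energy inequality. In particular, three-dimensional power-law fluids have stationary solutions in the sense of \eqref{eq:torque} for all $p>1$, and distributional solutions at $p=6/5$.
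\end{itemize}

One exponent is not fully settled. If $d\ge4$ and $p=p_\ast$, we identify the $\Gamma$-limit on $\Cc$, but we do not know whether $\Cc$ is weakly closed. We also do not claim that the solutions found for $p<2d/(d+2)$ belong to $L_2$.

\subsection{Outline of the Paper}
Section \ref{s:setting} fixes the setting. Section \ref{s:tools} contains the two tools, the lower and upper bounds, and the construction for $p<p_\ast$. The $\Gamma$-convergence results are deduced in Section \ref{s:dd}. Constitutive laws are treated in Section \ref{s:cons}.

\section{Functional Analytic Setting}\label{s:setting}

\subsection{Function Spaces, Data Sets and $\Gamma$-Convergence}
Let $\Omega\subset\R^d$ be a bounded, simply connected Lipschitz domain and $V=L_p(\Omega;Y)\times L_q(\Omega;Y)$. We write $Q_0=(0,1)^d$, and $T^\circ$ is the trace-free part of a matrix $T$. The unit sphere $\Sph\subset\R^d$ carries its normalised measure. We fix a radial mollifier $0\le\phi\in C_c^\infty(B_1)$ and set $\phi_r=r^{-d}\phi(\cdot/r)$.

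A \emph{data set} is a closed, nonempty set $\D\subset Y\times Y$. For $z=(\epsilon,\ts)\in Y\times Y$ let
\[
N(z)=\tfrac1p|\epsilon|^p+\tfrac1q|\ts|^q,\qquad \Pi(z)=\epsilon\cdot\ts,\qquad \dist(z,\D)=\min_{y\in\D}N(z-y).
\]
For every $\delta>0$, convexity and Young's inequality give
\begin{equation}\label{eq:young}
N(z+y)\le(1+\delta)N(z)+C_\delta N(y),\qquad |\Pi(z+y)-\Pi(z)|\le\delta N(z)+C_\delta N(y).
\end{equation}
Hence every linear combination $\ff$ of $\dist(\cdot,\D)$ and $\Pi$ satisfies
\begin{equation}\label{eq:P}
|\ff(z+y)-\ff(z)|\le\delta(1+N(z))+C_\delta N(y)\quad\text{for all }\delta>0\text{ and all }z,y.
\end{equation}
This implies $|\ff|\le C(1+N)$ and
\begin{equation}\label{eq:Pint}
\int_\Omega|\ff(z_n+y_n)-\ff(z_n)|\dd x\to0\quad\text{if $z_n$ is bounded in $V$ and $y_n\to0$ in $V$.}
\end{equation}

\begin{definition}
We write $\D_n\to\D$ if $\dist(z,\D_n)\to\dist(z,\D)$ for every $z$. We call $\D$ \emph{coercive} if there are $c_1,c_2\in\R$ such that $N\le c_1\Pi+c_2$ on $\D$.
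\end{definition}

This convergence is Kuratowski convergence, which is implied by both notions of data convergence in \cite{LSS}. The distance functions then converge locally uniformly, because \eqref{eq:P} holds uniformly in $n$. The notion of coercivity is that of \cite{LSS}. If $\D$ is coercive and $y\in\D$ is nearest to $z$, then \eqref{eq:young} gives
\[
N(z)\le2N(y)+CN(z-y)\le2c_1\Pi(z)+\tfrac12N(z)+C(1+N(z-y)).
\]
Thus there is $c_3=c_3(c_1,c_2,p)>0$ with
\begin{equation}\label{eq:coerc}
N(z)\le4c_1\Pi(z)+c_3\bigl(1+\dist(z,\D)\bigr),\qquad z\in Y\times Y.
\end{equation}

\begin{definition}\label{d:gamma}
Functionals $I_n$ on $V$ \emph{$\Gamma$-converge} to $I$ if the following holds for every $v\in V$.
\begin{enumerate}
\item If $v_n\wto v$, then $I(v)\le\liminf_n I_n(v_n)$.
\item For every $\delta>0$ there are $v_n\wto v$ with $\limsup_n I_n(v_n)\le I(v)+\delta$.
\end{enumerate}
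We call the convergence \emph{exact} if $\delta=0$ is admissible.
\end{definition}
Exact convergence is the notion used in \cite{LSS}, where the data are always coercive.

\subsection{The differential operator $\A$}
Let $\A(\epsilon,\ts)=(\A_1\epsilon,\A_2\ts)$, where
\[
(\A_1\epsilon)_{ijkl}=\partial_{ij}\epsilon_{kl}+\partial_{kl}\epsilon_{ij}-\partial_{il}\epsilon_{kj}-\partial_{kj}\epsilon_{il},\qquad
(\A_2T)_{ij}=\sum_k\bigl(\partial_{jk}T_{ik}-\partial_{ik}T_{jk}\bigr).
\]
So $\A_1Du=0$, and $\A_2=\curl\Div$ annihilates scalar fields times $\id$. For $\xi\ne0$, the kernels of the symbols in $Y$ are
\[
\ker\A_1[\xi]=Y_\xi:=\{a\otimes\xi+\xi\otimes a\colon a\perp\xi\},\qquad\ker\A_2[\xi]=Y_\xi^\perp,
\]
see \cite[Section 2.2]{LSS}. We also need $\A^0(\epsilon,\ts)=\A_1\epsilon$, which leaves the stress free. Both $\A$ and $\A^0$ are homogeneous of order two and have constant rank.

For $\B\in\{\A,\A^0\}$ let $\Tt_\B$ be the set of smooth $Q_0$-periodic maps $\psi\colon\R^d\to Y\times Y$ with mean zero and $\B\psi=0$. Define
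\[
\Q_\B\ff(z)=\inf_{\psi\in\Tt_\B}\int_{Q_0}\ff(z+\psi)\dd x.
\]
Since the two kernels are orthogonal, Parseval's identity yields
\begin{equation}\label{eq:null}
\int_{Q_0}\Pi(z+\psi)\dd x=\Pi(z)\ \text{ for }\psi\in\Tt_\A,\qquad\text{so that}\qquad\Q_\A(\ff+\kappa\Pi)=\Q_\A\ff+\kappa\Pi.
\end{equation}
The next lemma is standard, cf.\ \cite{Raita}.

\begin{lemma}\label{l:test}
Let $\ff$ be continuous. There are $\psi_j=(Dw_j,S_j^\circ)\in\Tt_\A$, $j\in\N$, with divergence-free $w_j\in C_c^\infty(Q_0;\R^d)$ and $S_j\in C_c^\infty(Q_0;\Sym)$, such that
\[
\Q_\A\ff(z)=\inf_j\int_{Q_0}\ff(z+\psi_j)\dd x\quad\text{for all }z.
\]
The same holds for $\A^0$, with $S_j$ merely smooth, periodic and of mean zero.
\end{lemma}

\begin{proof}
By the form of the kernels, each $\psi\in\Tt_\A$ equals $(Dw,S^\circ)$, where $w$ and $S=S^T$ are smooth, periodic, divergence-free and of mean zero. Then $w_i=\sum_k\partial_kL_{ik}$ and $S_{ij}=\sum_{k,l}\partial_{kl}M_{ikjl}$ with
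\[
L_{ik}=\Delta^{-1}(\partial_kw_i-\partial_iw_k),\qquad
M_{ikjl}=\Delta^{-2}(\partial_{kl}S_{ij}+\partial_{ij}S_{kl}-\partial_{il}S_{kj}-\partial_{kj}S_{il}).
\]
Any potentials with the symmetries $L_{ik}=-L_{ki}$ and $M_{ikjl}=-M_{kijl}=M_{jlik}$ produce a solenoidal vector field and a symmetric divergence-free matrix field. Replace $(L,M)$ by $n^{-2}\chi(x)(L,M)(nx)$ with $\chi\in C_c^\infty(Q_0;[0,1])$. The resulting test field has the required form and equals $\chi\psi(n\,\cdot)+O(1/n)$ uniformly. Letting $n\to\infty$ and then $|\{\chi\neq1\}\cap Q_0|\to0$ shows that such fields suffice to compute $\Q_\A\ff$. Now choose a countable family of them that is dense in the uniform norm. For $\A^0$ only the first component is cut off.
\end{proof}

\subsection{The constraint set}
Let $\Omega_r=\{x\colon\overline{B_r(x)}\subset\Omega\}$ and $(a\wedge b)_{ij}=a_ib_j-a_jb_i$.

\begin{definition}
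A measurable field $T\colon\Omega\to\Sym$ is \emph{torque-free} if, for every $r>0$ and almost every $x\in\Omega_r$, the map $T(x+r\,\cdot)$ is integrable on $\Sph$ and
\[
\M_rT(x):=\int_\Sph\bigl(T(x+r\nu)\nu\bigr)\wedge\nu\dd\nu=0.
\]
\end{definition}
By Fubini's theorem this does not depend on the representative of $T$. The operators $\M_r\colon L_t(\Omega)\to L_t(\Omega_r)$ are bounded uniformly in $r$ for every $t\ge1$.

\begin{lemma}\label{l:torque}
Let $T\in L_1(\Omega;\Sym)$. For radial $G\in C_c^\infty(B_\rho)$ we have
\begin{equation}\label{eq:radial}
(\A_2T)\ast G=d|B_1|\int_0^\rho\Bigl(G''(r)-\frac{G'(r)}r\Bigr)\M_rT\;r^{d-1}\dd r\quad\text{a.e.\ in }\Omega_\rho.
\end{equation}
Moreover, $T$ is torque-free if and only if $\A_2T=0$, that is, if and only if $\Div T=\nabla\pi$ for a distribution $\pi$.
\end{lemma}

\begin{proof}
At the point $r\nu$ we have $\partial_{jk}G=(G''-G'/r)\nu_j\nu_k+(G'/r)\delta_{jk}$. The second term does not contribute to $(\A_2T)\ast G$, because $T$ is symmetric. Polar coordinates give \eqref{eq:radial}. If $T$ is torque-free, we take $G=\phi_\rho$ and let $\rho\to0$ to get $\A_2T=0$. As $\Omega$ is simply connected, this means $\Div T=\nabla\pi$.

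Conversely, let $\Div T=\nabla\pi$. Then $(T-\pi\id)\ast\phi_\rho$ is smooth, symmetric and divergence-free, so its torque vanishes by the divergence theorem. The pressure does not contribute since $\nu\wedge\nu=0$. Letting $\rho\to0$ gives $\M_rT=0$.
\end{proof}

Fix $f\in W^{-1}_q(\Omega;\R^d)$. By Korn's inequality and the Hahn--Banach theorem, $f=\Div F$ for some $F\in L_q(\Omega;\Sym)$. The boundary values are given by a solenoidal $g\in W^1_p(\Omega;\R^d)$. We set
\begin{align*}
\K&=\{(Du,\ts)\in V\colon u\in W^1_p(\Omega;\R^d),\ \Div u=0,\ u=g\text{ on }\partial\Omega\},\\
\Cc&=\{(Du,\ts)\in\K\colon\ts+F-u\otimes u\text{ is torque-free}\}.
\end{align*}
By Korn's inequality, $v\in\K$ determines its velocity $u$, the set $\K$ is weakly closed, and weak convergence in $\K$ entails weak convergence of the velocities in $W^1_p$. By Lemma \ref{l:torque}, $\Cc$ does not depend on the choice of $F$. An element of $\K$ with $u\in L_2$ belongs to $\Cc$ exactly if it solves \eqref{eq:NS} in distributions.

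\section{Weak Closedness, Lower-Semicontinuity and Relaxation}\label{s:tools}

\subsection{Compactness from the balance of torque}

\begin{theorem}\label{t:compact}
Let $p,t>1$ and $p\ge p_\ast$. Suppose that $u_n\wto u$ in $W^1_p(\Omega;\R^d)$, that $\Sigma_n\wto\Sigma$ in $L_t(\Omega;\Sym)$, and that every $\Sigma_n-u_n\otimes u_n$ is torque-free. Then the following holds.
\begin{enumerate}
\item\label{comp1} $\A_2\Sigma_n\to\A_2\Sigma$ strongly in $W^{-2}_s(\omega)$ for all $1<s<t$ and all open $\omega\subset\subset\Omega$.
\item\label{comp2} If $p>p_\ast$, then $\Sigma-u\otimes u$ is torque-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $p_\ast<2$, we may assume $p\le2$. The sphere has dimension $d-1$, so $W^1_p(\Sph)$ embeds into $L_2(\Sph)$, and the embedding is compact if $p>p_\ast$. For $w\in W^1_p(\Omega;\R^d)$ put $w_{x,r}(\nu)=w(x+r\nu)$. By Fubini's theorem and smooth approximation, $w_{x,r}\in W^1_p(\Sph)$ for almost every $x\in\Omega_r$, and
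\begin{equation}\label{eq:slice}
\int_{\Omega_r}\|w_{x,r}\|_{L_p(\Sph)}^p\dd x\le\|w\|_{L_p}^p,\qquad
\int_{\Omega_r}\|\nabla_\Sph w_{x,r}\|_{L_p(\Sph)}^p\dd x\le r^p\|\nabla w\|_{L_p}^p.
\end{equation}

\noindent\textbf{Step 1: Decay of the torque.}
Let $\bar w$ be the mean of $w_{x,r}$. The constant matrix $\bar w\otimes\bar w$ has no torque. Subtracting it and using the Sobolev--Poincar\'e inequality on $\Sph$, we find
\[
|\M_r(w\otimes w)(x)|\le C\|w_{x,r}\|_{L_2(\Sph)}\|w_{x,r}-\bar w\|_{L_2(\Sph)}\le C\|w_{x,r}\|_{W^1_p(\Sph)}\|\nabla_\Sph w_{x,r}\|_{L_p(\Sph)}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:slice},
\[
\|\M_r\Sigma_n\|_{L_{p/2}(\Omega_r)}=\|\M_r(u_n\otimes u_n)\|_{L_{p/2}(\Omega_r)}\le Cr\|u_n\|_{W^1_p}^2\le Cr.
\]
We also have $\|\M_r\Sigma_n\|_{L_t(\Omega_r)}\le C$. Since $p/2\le1<s<t$, there is $\theta\in(0,1)$ with $1/s=2\theta/p+(1-\theta)/t$. H\"older's inequality gives
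\begin{equation}\label{eq:decay}
\|\M_r\Sigma_n\|_{L_s(\Omega_r)}\le Cr^\theta\quad\text{for all }n\text{ and }r.
\end{equation}

\noindent\textbf{Step 2: Proof of \ref{comp1}.}
The function $\phi_{1/2}-\phi$ is radial and has integral zero. By Newton's theorem it equals $\Delta G$ for a radial $G\in C_c^\infty(B_1)$. Then $G_\rho=\rho^{2-d}G(\cdot/\rho)$ satisfies $\Delta G_\rho=\phi_{\rho/2}-\phi_\rho$ and $|\nabla^2G_\rho|\le C\rho^{-d}$. Let $\rho$ be so small that $\omega\subset\subset\Omega_\rho$. From \eqref{eq:radial} and \eqref{eq:decay} we get
\[
\|(\A_2\Sigma_n)\ast(\phi_{\rho/2}-\phi_\rho)\|_{W^{-2}_s(\omega)}\le C\|(\A_2\Sigma_n)\ast G_\rho\|_{L_s(\omega)}\le C\rho^\theta.
\]
Summation over the radii $2^{-k}\rho$ yields
\[
\sup_n\|\A_2\Sigma_n-(\A_2\Sigma_n)\ast\phi_\rho\|_{W^{-2}_s(\omega)}\le C\rho^\theta.
\]
For fixed $\rho$ the mollified sequence converges uniformly on $\omega$. Hence $\A_2\Sigma_n$ is a Cauchy sequence in $W^{-2}_s(\omega)$, and its limit is $\A_2\Sigma$.

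\noindent\textbf{Step 3: Proof of \ref{comp2}.}
Fix $r$. The compact embedding gives $\|h\|_{L_2(\Sph)}\le\delta\|\nabla_\Sph h\|_{L_p(\Sph)}+C_\delta\|h\|_{L_p(\Sph)}$ for every $\delta>0$. Since $u_n\to u$ in $L_p(\Omega)$, it follows from \eqref{eq:slice} that
\[
\int_{\Omega_r}\|(u_n-u)_{x,r}\|_{L_2(\Sph)}^p\dd x\to0.
\]
Along a subsequence, $\M_r(u_n\otimes u_n)$ therefore converges to $\M_r(u\otimes u)$ almost everywhere. The same sequence equals $\M_r\Sigma_n$ and so converges weakly in $L_t(\Omega_r)$ to $\M_r\Sigma$. The two limits coincide.
\end{proof}

\subsection{Weak lower-semicontinuity}
Theorem \ref{t:compact} controls $\A v_n$ only with an exponent smaller than that of the stress. The argument of \textsc{Fonseca \& M\"uller} \cite{FM} tolerates this loss, as we now verify. Besides the fundamental theorem on Young measures, we use two standard facts, see \cite[Lemmas 2.14 and 2.15]{FM} and \cite[Sections 2.1 and 3.2]{LSS}. Let $1<m<\infty$.
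\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A bounded sequence in $L_m(\Omega)$ has a subsequence that differs from an $m$-equi-integrable sequence by a sequence tending to zero in $L_s$ for all $s<m$.
\item\label{F2} A Fourier multiplier on the torus whose symbol is $0$-homogeneous and smooth away from the origin is bounded on $L_m$. It maps bounded $m$-equi-integrable sets to $m$-equi-integrable sets.
\end{enumerate}

\begin{proposition}\label{p:lsc}
Let $\B\in\{\A,\A^0\}$. Let $v_n\wto v$ in $V$ and $\B v_n\to\B v$ locally in $W^{-2}_s$ for some $s>1$. Let $\ff_n\ge-C$ be continuous and converge locally uniformly to a function $\ff$ satisfying \eqref{eq:P}. Then
\[
\int_\Omega\Q_\B\ff(v)\dd x\le\liminf_{n\to\infty}\int_\Omega\ff_n(v_n)\dd x.
\]
\end{proposition}

\begin{proof}
We may assume that $\ff_n\ge0$, that $s<\min\{p,q\}$, that the lower limit is a limit, and that $v_n-v$ generates a Young measure $(\mu_x)$. Then $x\mapsto\langle\mu_x,N\rangle$ is integrable. For $\zeta\in C_c(Y\times Y;[0,1])$ we have $\ff_n\ge\zeta\ff-o(1)$ uniformly. Letting $n\to\infty$ and then $\zeta\uparrow1$ gives
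\begin{equation}\label{eq:ym}
\lim_n\int_\Omega\ff_n(v_n)\dd x\ge\int_\Omega\langle\mu_x,\ff(v(x)+\cdot)\rangle\dd x.
\end{equation}
By \ref{F1}, along a subsequence there are $z_n$ such that $N(z_n)$ is equi-integrable and $z_n-(v_n-v)\to0$ in $L_s$. They generate the same Young measure.

Fix a cube $Q\subset\subset\Omega$, regarded as a torus, and $\chi\in C_c^\infty(Q;[0,1])$. The commutator of $\B$ and $\chi$ has order one and $z_n\to0$ in $W^{-1}_s$. Hence $\B(\chi z_n)\to0$ in $W^{-2}_s$ on the torus. Let $P$ be the multiplier whose symbol is the orthogonal projection onto $\ker\B[\xi]$ for $\xi\neq0$, and zero for $\xi=0$. For $\xi\ne0$ we have $\id-P(\xi)=\B[\xi]^\dagger\B[\xi]$, and the pseudo-inverse $\B[\xi]^\dagger$ is smooth and $(-2)$-homogeneous by the constant rank property. So $\psi_n=P(\chi z_n)$ satisfies
\[
\|\psi_n-\chi z_n\|_{L_s(Q)}\le C\|\B(\chi z_n)\|_{W^{-2}_s}+C\Bigl|\int_Q\chi z_n\dd x\Bigr|\to0.
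\]
As $P$ acts on the two components separately, $N(\psi_n)$ is equi-integrable by \ref{F2}. By Vitali's theorem, $\psi_n-\chi z_n\to0$ in $L_p\times L_q$.

After mollification and rescaling, $\psi_n$ belongs to $\Tt_\B$. Thus $\int_Q\ff(z+\psi_n)\dd x\ge|Q|\Q_\B\ff(z)$ for every $z\in Y\times Y$. We let $n\to\infty$, using \eqref{eq:Pint}, and then remove $\chi$, using equi-integrability. This gives
\[
\frac1{|Q|}\int_Q\langle\mu_y,\ff(z+\cdot)\rangle\dd y\ge\Q_\B\ff(z)\quad\text{for all }z\text{ and }Q.
\]
Almost every $x$ is a Lebesgue point of $y\mapsto\langle\mu_y,N\rangle$ and of $y\mapsto\langle\mu_y,\ff(z+\cdot)\rangle$ for all $z$ in a countable dense set. By \eqref{eq:P} it is then a Lebesgue point for every $z$. Choosing $z=v(x)$ and shrinking $Q$ to $x$, we obtain $\langle\mu_x,\ff(v(x)+\cdot)\rangle\ge\Q_\B\ff(v(x))$. Together with \eqref{eq:ym} this proves the claim.
\end{proof}

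\subsection{A solenoidal cut-off}
The oscillations of a recovery sequence have to avoid the singularities of $u$, which may be dense. We first divert a bounded flow around obstacles of a single size. It is essential that the constant $C_0$ below does not depend on that size. Averaging over segments is the idea behind Bogovski\u{\i}'s formula \cite{Bog}. For related constructions in solenoidal Lipschitz truncation see \cite{BDF,Sch}.

\begin{lemma}\label{l:step}
There are $c_0>0$ and $C_0\ge1$, depending only on $d$, with the following property. Let $E$ be a finite union of closed balls of radius $\rho\le1$, such that each cube $a+[0,1)^d$, $a\in\Z^d$, contains at most $c_0\rho^{1-d}$ of the centres. Then for every solenoidal $w\in L_\infty(\R^d;\R^d)$ there is a solenoidal $\hat w$ such that
\begin{enumerate}
\item $\hat w=0$ almost everywhere on $E$, and $\|\hat w\|_{L_\infty}\le C_0\|w\|_{L_\infty}$;
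\item $\spt(\hat w-w)$ lies within distance $C_0$ of $E$ and within distance $C_0$ of $\spt w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\Z^d$ let $K_a=a+(-1,1)^d$ and $K_a^\ast=a+(-2,2)^d$. We call $a,b$ neighbours if $|a-b|_\infty\le1$. In this case $K_a\cup K_b\subset K_a^\ast\cap K_b^\ast$. Let $\seg{x,y}$ be the vector measure
\[
\varphi\mapsto\int_0^1\varphi((1-t)x+ty)\cdot(y-x)\dd t,
\]
so that $\Div\seg{x,y}=\delta_x-\delta_y$. For every Borel set $A$,
\begin{equation}\label{eq:segments}
\int_{K_a^\ast}\int_{K_a^\ast}\int_0^1\mathbf 1_A((1-t)x+ty)\dd t\dd x\dd y\le C|A|.
\end{equation}
To see this, integrate first in $x$ if $t\le1/2$, and first in $y$ otherwise.

\noindent\textbf{Step 1: Flows between neighbouring cubes.}
Say that $x$ \emph{sees} $y$ if the segment between them misses $E$. A segment in $K_a^\ast$ that meets a ball of radius $\rho$ lies in the doubled ball for a set of parameters $t$ of measure at least $\rho/(4\sqrt d)$. By \eqref{eq:segments}, one ball therefore blocks a set of pairs $(x,y)\in K_a^\ast\times K_a^\ast$ of measure at most $C\rho^{d-1}$. At most $6^dc_0\rho^{1-d}$ balls meet $K_a^\ast$. We fix $c_0$ so small that the blocked pairs have measure at most $1$.

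Let $G_a$ be the set of $x\in K_a$ that see all of $K_a^\ast$ except for a set of measure at most $1$. Then $|G_a|\ge2^d-1$ by Chebyshev's inequality, so the probability density $\varrho_a=\mathbf 1_{G_a}/|G_a|$ is bounded by $1$. Let $a,b$ be neighbours, $x\in G_a$ and $x'\in G_b$. The set $G(x,x')$ of points of $K_a$ seen by both $x$ and $x'$ has measure at least $2^d-2\ge1$. Define
\[
X_{ab}=\iint\frac{\varrho_a(x)\varrho_b(x')}{|G(x,x')|}\int_{G(x,x')}\bigl(\seg{x',y}-\seg{x,y}\bigr)\dd y\dd x\dd x'.
\]
By \eqref{eq:segments}, this measure has a density bounded by $C$. It vanishes on $E$ and outside $K_a^\ast$, and $\Div X_{ab}=\varrho_b-\varrho_a$.

\noindent\textbf{Step 2: Diverting $w$.}
Let $\chi_a=\chi_0(\cdot-a)\in C_c^\infty(K_a;[0,1])$ be a partition of unity, and put
\[
g_{ab}=w\cdot(\chi_b\nabla\chi_a-\chi_a\nabla\chi_b),\qquad c_{ab}=\int g_{ab}\dd x.
\]
Both are antisymmetric in $a,b$ and vanish unless $a,b$ are neighbours. Moreover, $\sum_bg_{ab}=\Div(\chi_aw)$ and hence $\sum_bc_{ab}=0$. The field
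\[
Z_{ab}=\iint\seg{x,y}\,g_{ab}(x)\varrho_b(y)\dd x\dd y
\]
vanishes outside $K_b$, is bounded by $C\|w\|_{L_\infty}$, and has divergence $g_{ab}-c_{ab}\varrho_b$. With $\mathcal I=\{a\colon K_a\cap E\ne\emptyset\}$ and all double sums taken over neighbours, set
\[
\hat w=w-\sum_{a\in\mathcal I}\chi_aw+\sum_{a\in\mathcal I,\,b\notin\mathcal I}(Z_{ab}+c_{ab}X_{ab})+\frac12\sum_{a,b\in\mathcal I}c_{ab}X_{ab}.
\]
By antisymmetry,
\[
\Div\hat w=-\sum_{a\in\mathcal I,\,b\notin\mathcal I}g_{ab}+\sum_{a\in\mathcal I,\,b\notin\mathcal I}(g_{ab}-c_{ab}\varrho_a)-\sum_{a,b\in\mathcal I}c_{ab}\varrho_a=-\sum_{a\in\mathcal I}\varrho_a\sum_bc_{ab}=0.
\]
On $E$ we have $\sum_{a\in\mathcal I}\chi_a=1$, $X_{ab}=0$, and $Z_{ab}=0$ for $b\notin\mathcal I$. So $\hat w=0$ there. The terms with first index $a$ vanish outside $K_a^\ast$, and they vanish identically if $w=0$ on $K_a$. As the cubes $K_a^\ast$ have bounded overlap, the remaining assertions follow.
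\end{proof}

\begin{theorem}[Solenoidal cut-off]\label{t:cutoff}
Let $1<p,s<\infty$ and $\eta>0$, and let $w\in C_c^\infty(Q_0;\R^d)$ be solenoidal. There is $C=C(d,p,s,\eta,w)$ such that for every $U\in W^1_p(Q_0)$ there is a solenoidal $\tilde w\in W^1_p(Q_0;\R^d)$ with compact support in $Q_0$ and
\[
\|\tilde w-w\|_{W^1_p}\le\eta,\qquad\|U\tilde w\|_{L_s}\le C\|U\|_{W^1_p}.
\]
\end{theorem}

\begin{proof}
If $p\ge d$, take $\tilde w=w$. Let $p<d$. We may assume $s\ge p$. After extension and normalisation, we may also assume $U\in W^1_p(\R^d)$ with $\|U\|_{L_p},\|\nabla U\|_{L_p}\le1$. Fix
\[
m=2s,\qquad0<\delta<\min\{1/m,\,d-p\},\qquad\beta=d-p-\delta,\qquad A=\sqrt d+2C_0+3.
\]
Since $0<\beta<d-1$, there is an integer $\Lambda\ge A$ with
\begin{equation}\label{eq:Lambda}
\Lambda^\beta\le c_0(\Lambda/A)^{d-1}\qquad\text{and}\qquad C_0\Lambda^{-\delta/p}\le\tfrac12.
\end{equation}
Let $r_j=\Lambda^{-j}$. The cubes of generation $j\ge0$ are the sets $r_j(a+[0,1)^d)$, $a\in\Z^d$. An integer $J\ge1$, independent of $U$, is chosen in Step 3.

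\noindent\textbf{Step 1: The set to be avoided.}
Put $\mu(Q)=\int_Q|\nabla U|^p\dd x$. We call a cube $Q$ of generation $j$ \emph{heavy} if $\mu(Q)>(r_j/r_J)^\beta$. This forces $j>J$. Let $\mathcal H_j$ be the family of heavy cubes of generation $j$ whose parent is not heavy. Then
\begin{equation}\label{eq:count}
\#\mathcal H_j\le r_j^{-\beta},\quad\text{and each cube of generation $j-1$ contains at most $\Lambda^\beta$ members of $\mathcal H_j$.}
\end{equation}
The union $H$ of the cubes in all the $\mathcal H_j$ contains every heavy cube.

Outside $H$ the function $U$ has improved integrability, as in Adams' inequality \cite{Adams}. Indeed, let $U_j$ be obtained by averaging $U$ over the cubes of generation $j$. On such a cube $Q$, Poincar\'e's inequality gives $|U_{j+1}-U_j|^p\le Cr_j^{p-d}\mu(Q)$. If $Q$ is not heavy, then $r_j^{p-d}\mu(Q)\le r_J^{-\beta}r_j^{-\delta}$. Therefore
\[
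\int_{\R^d\setminus H}|U_{j+1}-U_j|^m\dd x\le C\bigl(r_J^{-\beta}r_j^{-\delta}\bigr)^{m/p-1}\sum_Qr_j^p\mu(Q)\le C(J)\,r_j^{p-1}.
\]
Since $|U_0|\le1$ and $U_j\to U$ almost everywhere, summation gives
\begin{equation}\label{eq:Ugood}
\|U\|_{L_m(Q_0\setminus H)}\le C(J).
\end{equation}

\noindent\textbf{Step 2: Iteration over the scales.}
Set $w_J=w$. For $j>J$ let $E_j$ be the union of the closed balls of radius $Ar_j$ around the centres of the cubes in $\mathcal H_j$. By \eqref{eq:Lambda} and \eqref{eq:count}, Lemma \ref{l:step} applies to $w_{j-1}$ and $E_j$ at the length scale $r_{j-1}$, with $\rho=A/\Lambda$. It yields a field $\hat w_{j-1}$, and we define
\[
w_j=\hat w_{j-1}\ast\phi_{r_j}.
\]
These fields are solenoidal and $\|w_j\|_{L_\infty}\le C_0^{j-J}\|w\|_{L_\infty}$.

The support of $w_j$ lies within distance $(C_0+1)r_{j-1}$ of that of $w_{j-1}$. Hence, for $i\ge j\ge J$, the support of $w_i$ lies within distance $2(C_0+1)r_j$ of that of $w_j$. For $j>J$, the field $w_j$ vanishes on the balls of radius $(A-1)r_j$ concentric with those of $E_j$. By the choice of $A$, every $w_i$ with $i\ge j$ thus vanishes on the cubes of $\mathcal H_j$.

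\noindent\textbf{Step 3: Estimates.}
The constants in the next two displays depend neither on $J$ nor on $U$. The field $h_j=\hat w_{j-1}-w_{j-1}$ is bounded by $2C_0^j\|w\|_{L_\infty}$. By \eqref{eq:count}, its support has measure at most $Cr_j^{-\beta}r_{j-1}^d\le Cr_j^{p+\delta}$. In the norm $\|\cdot\|=\|\cdot\|_{W^1_p}+\|\cdot\|_{L_m}$ we get, using \eqref{eq:Lambda},
\[
\|h_j\ast\phi_{r_j}\|\le Cr_j^{-1}\|h_j\|_{L_p}+\|h_j\|_{L_m}\le CC_0^jr_j^{\delta/p}\le C2^{-j}.
\]
Since $w_j-w=(w_{j-1}-w)\ast\phi_{r_j}+(w\ast\phi_{r_j}-w)+h_j\ast\phi_{r_j}$ and $w$ is smooth,
\[
\|w_j-w\|\le\|w_{j-1}-w\|+C2^{-j},\qquad\text{and so}\qquad\sup_j\|w_j-w\|\le C2^{-J}.
\]
Choose $J$ so large that $C2^{-J}\le\eta$ and that $2(C_0+1)r_J$ is less than the distance from $\spt w$ to $\partial Q_0$. Let $\tilde w$ be a weak limit point of $(w_j)$ in $W^1_p\cap L_m$. It is solenoidal, has compact support in $Q_0$, vanishes on $H$, and satisfies $\|\tilde w-w\|\le\eta$. Finally, \eqref{eq:Ugood} gives $\|U\tilde w\|_{L_s}\le\|U\|_{L_m(Q_0\setminus H)}\|\tilde w\|_{L_m}\le C$.
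\end{proof}

\subsection{Relaxation}
With Theorem \ref{t:cutoff}, the usual cube-by-cube construction \cite{BFL} works for every $p$. As in \cite{LSS}, the change in the convective term is absorbed into the stress.

\begin{proposition}\label{p:rec}
Let $1<p<\infty$, $\ff=\dist(\cdot,\D)$, $v=(Du,\ts)\in\Cc$ and $\delta>0$. There are $v^k=(Du^k,\ts^k)\in\Cc$ with $v^k\wto v$ in $V$ and $u^k-u\to0$ in $L_{2q}$, such that
\[
\int_\Omega\Pi(v^k)\dd x\to\int_\Omega\Pi(v)\dd x,\qquad\limsup_{k\to\infty}\int_\Omega\ff(v^k)\dd x\le\int_\Omega\Q_\A\ff(v)\dd x+\delta.
\]
If $\D$ is coercive, then $\delta=0$ is admissible.
\end{proposition}

\begin{proof}
\textbf{Step 1: Choice of the oscillations.}
Let $\psi_j=(Dw_j,S_j^\circ)$ be as in Lemma \ref{l:test}. The continuous functions $\ff^J(z)=\min_{j\le J}\int_{Q_0}\ff(z+\psi_j)\dd x$ are bounded by $C(1+N)$ and decrease to $\Q_\A\ff$. Fix $J$ with $\int_\Omega\ff^J(v)\dd x\le\int_\Omega\Q_\A\ff(v)\dd x+\delta$. Let $C_k\ge1$ be a constant for which Theorem \ref{t:cutoff} holds for $w_1,\dots,w_J$, with $\eta=1/k$ and $s=2q$. Put $\ell_k=1/(k^2C_k)$.

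Consider the cubes $Q=x_Q+\ell_kQ_0\subset\subset\Omega$ with $x_Q\in\ell_k\Z^d$, and let $U_Q(y)=1+|u(x_Q+\ell_ky)|$. Then $\sum_Q|Q|\,\|U_Q\|_{W^1_p(Q_0)}^p\le C$, uniformly in $k$. We keep only the cubes with $\|U_Q\|_{W^1_p}\le k$. Their union $O_k$ satisfies $|\Omega\setminus O_k|\to0$.

On a kept cube $Q$, let $\bar v_k$ be the mean of $v$. Let $j(Q)\le J$ be an index attaining the minimum in $\ff^J(\bar v_k)$, and put $\Psi_k(x)=\psi_{j(Q)}((x-x_Q)/\ell_k)$. Set $\bar v_k=\Psi_k=0$ outside $O_k$. Then $\bar v_k\to v$ in $V$. The fields $\Psi_k$ are uniformly bounded and have mean zero on each cube, so $\Psi_k\wto0$. By construction and \eqref{eq:null},
\begin{equation}\label{eq:model}
\int_\Omega\ff(\bar v_k+\Psi_k)\dd x\to\int_\Omega\ff^J(v)\dd x,\qquad\int_\Omega\Pi(\bar v_k+\Psi_k)\dd x\to\int_\Omega\Pi(v)\dd x.
\end{equation}

\noindent\textbf{Step 2: Restoring the constraint.}
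Let $\tilde w_Q$ be the field given by Theorem \ref{t:cutoff} for $w_{j(Q)}$ and $U_Q$. On each kept cube put
\[
W^k(x)=\ell_k\tilde w_Q\Bigl(\frac{x-x_Q}{\ell_k}\Bigr),\qquad S^k(x)=S_{j(Q)}\Bigl(\frac{x-x_Q}{\ell_k}\Bigr),
\]
and extend both by zero. They are divergence-free and compactly supported in $\Omega$. Moreover,
\[
\|(DW^k,(S^k)^\circ)-\Psi_k\|_V\le C/k,\qquad\|(1+|u|)W^k\|_{L_{2q}}\le C\ell_kC_kk=C/k.
\]
Hence $R^k=u\otimes W^k+W^k\otimes u+W^k\otimes W^k$ tends to zero in $L_q$. Define $u^k=u+W^k$ and $\ts^k=\ts+(S^k+R^k)^\circ$. Then
\begin{equation}\label{eq:modif}
\ts^k-u^k\otimes u^k=\ts-u\otimes u+S^k+\pi^k\id\quad\text{for some }\pi^k\in L_q(\Omega).
\end{equation}
By Lemma \ref{l:torque} the last two terms are torque-free, so $v^k\in\Cc$. Since $v^k-(\bar v_k+\Psi_k)\to0$ in $V$, the assertions follow from \eqref{eq:model} and \eqref{eq:Pint}.

\noindent\textbf{Step 3: Coercive data.}
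By \eqref{eq:coerc}, $\limsup_k\int_\Omega N(v^k)\dd x$ is bounded independently of $\delta\in(0,1)$. The weak topology is metrisable on bounded subsets of $V$, so a diagonal sequence works for $\delta=0$.
\end{proof}

\subsection{Loss of the momentum equation for $p<p_\ast$}
The case $1<p<p_\ast$ occurs only for $d\ge4$. We use the Mikado flows of \cite{DS}, concentrated as in \cite{MS}. \textsc{Luo} \cite{Luo} used such flows to construct stationary Navier--Stokes solutions for $d\ge4$. The following is a localised version of this technique.

\begin{proposition}\label{p:dense}
If $1<p<p_\ast$ and $g\in L_2$, then $\{(Du,\ts)\in\Cc\colon u\in L_2\}$ is strongly dense in $\K$.
\end{proposition}

\begin{proof}
The torque-free fields form a closed subspace of $L_1(\Omega;\Sym)$. Let $[T]$ be the $L_1$-distance from $T$ to this subspace. We claim that for $u\in L_2(\Omega;\R^d)$, $R\in L_1(\Omega;\Sym)$ and $\eta>0$ there is a solenoidal $w\in C_c^\infty(\Omega;\R^d)$ with
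\begin{equation}\label{eq:ci}
\|w\|_{W^1_p}+\bigl\||u||w|\bigr\|_{L_1}+[w\otimes w-R]\le\eta,\qquad\|w\|_{L_2}^2\le2d\|R\|_{L_1}+\eta.
\end{equation}

\noindent\textbf{Step 1: The case $R=a^2e\otimes e$ with $a\in C_c^\infty(\Omega)$ and $|e|=1$.}
Choose coordinates $x=(x_1,x')$ with $e=e_1$. Fix $\Phi\in C_c^\infty((0,1)^{d-1};\R^{d-1})$ with $\|\Div\Phi\|_{L_2}=1$. For $\mu\ge1$, let $\Phi_\mu$ be the $\Z^{d-1}$-periodic extension of $\mu^{(d-3)/2}\Phi(\mu\,\cdot)$, and let $\varphi_\mu=\Div\Phi_\mu$. On a period cell,
\[
\|\varphi_\mu\|_{L_2}=1,\qquad\|\Phi_\mu\|_{L_2}\le C\mu^{-1},\qquad\|\Phi_\mu\|_{W^2_p}\le C\mu^{\frac{d+1}2-\frac{d-1}p}.
\]
The last exponent is negative precisely because $p<p_\ast$. For $\lambda\ge1$ put
\[
\Xi=\lambda^{-1}a(x)\Phi_\mu(\lambda x'),\qquad w=(\Div_{x'}\Xi,\,-\partial_1\Xi).
\]
This field is solenoidal. For fixed $\lambda$ and $\mu\to\infty$ we have $w\to0$ in $W^1_p$ and $w-a\varphi_\mu(\lambda x')e_1\to0$ in $L_2$. Also $|u||w|\to0$ in $L_1$, since $w$ is bounded in $L_2$ and $|\spt w|\to0$.

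Let $h_\mu$ be the periodic solution of $\Delta h_\mu=\varphi_\mu^2-1$ with mean zero. It is bounded in $W^1_1$ uniformly in $\mu$, because the periodic Green's function lies in $W^1_1$. With $\Theta=\lambda^{-2}a^2h_\mu(\lambda x')$ define
\[
S_{11}=\Delta_{x'}\Theta,\qquad S_{1j}=S_{j1}=-\partial_{1j}\Theta,\qquad S_{ij}=\delta_{ij}\partial_{11}\Theta\qquad(i,j\ge2).
\]
Then $S$ is symmetric and divergence-free, and
\[
\|a^2\varphi_\mu^2(\lambda x')\,e_1\otimes e_1-R-S\|_{L_1}\le C/\lambda
\]
uniformly in $\mu$. As $\int_\Omega S_{11}\dd x=0$, we also get $\|a\varphi_\mu(\lambda x')\|_{L_2}^2\le\|a\|_{L_2}^2+C/\lambda$. Choosing first $\lambda$ and then $\mu$ large gives \eqref{eq:ci}, even with $\|w\|_{L_2}^2\le\|a\|_{L_2}^2+\eta$.

\noindent\textbf{Step 2: General $R$.}
The field $R+|R|\id$ is positive semidefinite, has trace at most $2d|R|$, and differs from $R$ by a torque-free field. By approximation with simple functions and diagonalisation, it is an $L_1$-limit of finite sums $\sum_ia_i^2e^i\otimes e^i$ of fields as in Step 1. Fix such a sum close to it. Apply Step 1 to the terms one after another, with a sufficiently small tolerance, and with $|u|$ replaced by $|u|+\sum_{l<i}|w_l|$ at the $i$-th step. All mixed products are then small in $L_1$, and $w=\sum_iw_i$ satisfies \eqref{eq:ci}.

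\noindent\textbf{Step 3: Iteration.}
Let $(Du_0,\ts)\in\K$ with $u_0-g\in C_c^\infty(\Omega;\R^d)$. Such pairs are dense in $\K$, since $\Omega$ is Lipschitz \cite[Section III.4]{Galdi}. Fix $\eta_0>0$. Given $u_k\in L_2$, put $T_k=\ts+F-u_k\otimes u_k$. Choose $R_k$ with $[T_k-R_k]=0$ and $\|R_k\|_{L_1}\le2[T_k]$. Let $u_{k+1}=u_k+w$, where $w$ satisfies \eqref{eq:ci} for $u_k$, $R_k$ and $\eta=4^{-k}\eta_0$. Then $[T_{k+1}]\le2\cdot4^{-k}\eta_0$, so the increments are summable in $W^1_p\cap L_2$. The limit $u$ satisfies $\|u-u_0\|_{W^1_p}\le2\eta_0$ and $[\ts+F-u\otimes u]=0$. Thus $(Du,\ts)\in\Cc$.
\end{proof}

\section{The data-driven problem for fluids with inertia}\label{s:dd}

\subsection{$\Gamma$-convergence}
Let $I_n$ and $I^\ast$ be given by \eqref{eq:In} and \eqref{eq:Istar}.

\begin{theorem}[$\Gamma$-convergence and the sharp exponent]\label{t:main}
Let $d\ge2$ and $1<p<\infty$, and let $\D_n\to\D$ be data sets.
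\begin{enumerate}
\item\label{main1} If $p>\frac{2(d-1)}{d+1}$, in particular if $d\in\{2,3\}$, then $I_n$ $\Gamma$-converges to $I^\ast$. The convergence is exact if $\D$ is coercive.
\item\label{main2} If $p<\frac{2(d-1)}{d+1}$ and $g\in L_2$, then $I_n$ $\Gamma$-converges to
\[
I^0(v)=\begin{cases}\int_\Omega\Q_{\A^0}\dist(v,\D)\dd x,&v\in\K\\ \infty,&\text{else,}\end{cases}
\]
and $I^0\ne I^\ast$.
\item\label{main3} If $p=\frac{2(d-1)}{d+1}$, then both conditions of Definition \ref{d:gamma} hold with $I=I^\ast$ at every $v\in\Cc$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\ff_n=\dist(\cdot,\D_n)$ and $\ff=\dist(\cdot,\D)$.

\noindent\textbf{\ref{main1} and \ref{main3}:}
Let $v_n\wto v$. For the lower bound we may assume $v_n=(Du_n,\ts_n)\in\Cc$. Then $v=(Du,\ts)\in\K$ and $u_n\wto u$ in $W^1_p$. We apply Theorem \ref{t:compact} with $\Sigma_n=\ts_n+F$ and $t=q$. It shows that $v\in\Cc$ if $p>p_\ast$; in case \ref{main3} this is assumed. It also shows that $\A v_n\to\A v$ locally in $W^{-2}_s$ for $1<s<q$. Proposition \ref{p:lsc} gives $I^\ast(v)\le\liminf_nI_n(v_n)$.

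For the upper bound we may assume $v\in\Cc$. Let $v^k$ be as in Proposition \ref{p:rec}. Since $\ff_n\le C(1+N)$, dominated convergence gives $I_n(v^k)\to\int_\Omega\ff(v^k)\dd x$ for every $k$. Hence $v_n=v^{k(n)}$ is the required sequence, provided $k(n)\to\infty$ slowly enough.

\noindent\textbf{\ref{main2}:}
The set $\K\supset\Cc$ is weakly closed and $\A^0$ vanishes on it. So the lower bound follows from Proposition \ref{p:lsc} with $\B=\A^0$. Let $v\in\K$ and $\delta>0$. Step 1 of the proof of Proposition \ref{p:rec}, carried out with the test fields for $\A^0$, gives $v+\Psi_k\in\K$ with $\Psi_k\wto0$ and
\[
\lim_k\int_\Omega\ff(v+\Psi_k)\dd x\le I^0(v)+\delta.
\]
By Proposition \ref{p:dense} there are $v^k\in\Cc$ with $\|v^k-v-\Psi_k\|_V\le1/k$. We use \eqref{eq:Pint} and choose $k(n)$ as before.

Finally, take $v\in\Cc$ and $\tau\in C_c^\infty(\Omega;Y)$ with $\A_2\tau\ne0$. At $v+(0,\tau)\in\K\setminus\Cc$, the functional $I^0$ is finite and $I^\ast$ is not.
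\end{proof}

\begin{remark}
\begin{enumerate}
\item The velocities of our recovery sequences in \ref{main1} satisfy $u_n-u\to0$ in $L_2$. Hence \ref{main1} remains true if one admits only velocities in $L_2$, reads \eqref{eq:NS} in distributions, and adds $u_n\wto u$ in $L_2$ to the notion of convergence.
\item In the topology of $V$ alone, velocities outside $L_2$ cannot be avoided. Let $d=3$, $p<6/5$ and $f=g=0$. Let $U\neq0$ be a smooth, compactly supported steady Euler flow \cite{Gav}. Consider $\sum_kr_k^{-3/2}U((x-x_k)/r_k)$ with $r_k=c2^{-k}$ and disjoint supports in $\Omega$. The partial sums solve \eqref{eq:NS} classically with $\ts=0$. They converge strongly in $W^1_p$ to a field that is not in $L_2$.
\end{enumerate}
\end{remark}

We turn to the mixed boundary conditions of \cite[Section 5.2]{LSS}. Let $\partial\Omega$ be of class $C^1$ and divided, as there, into relatively open parts $\Gamma_D\ne\emptyset$ and $\Gamma_R$. Let $\lambda\ge0$ and $g_\nu\in W^{1-1/p}_p(\Gamma_R)$. The force and the tangential traction are collected in a bounded functional $L$ on $W^1_p(\Omega;\R^d)$. Let $\Cc_{\mathrm{mix}}$ consist of all $(Du,\ts)\in V$ with $\Div u=0$, $u=g$ on $\Gamma_D$, $u\cdot\nu=g_\nu$ on $\Gamma_R$, and
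\begin{equation}\label{eq:mixed}
\int_\Omega(\ts-u\otimes u)\cdot\nabla\varphi\dd x+\int_{\Gamma_R}(\lambda+g_\nu)\,u\cdot\varphi\dd\mathcal H^{d-1}=\langle L,\varphi\rangle
\end{equation}
for all solenoidal $\varphi\in W^1_p$ that vanish on $\Gamma_D$ and are tangential on $\Gamma_R$. If $p<3d/(d+2)$, we use only Lipschitz $\varphi$ and assume that $g_\nu$ is bounded.

\begin{corollary}\label{c:mixed}
For $p>2d/(d+2)$, Theorem \ref{t:main}\ref{main1} holds with $\Cc_{\mathrm{mix}}$ in place of $\Cc$.
\end{corollary}

\begin{proof}
Since $\Gamma_D\ne\emptyset$, Korn's inequality shows that the velocities of a weakly convergent sequence in $\Cc_{\mathrm{mix}}$ converge weakly in $W^1_p$. Thus $u_n\otimes u_n\to u\otimes u$ in $L_1$. If $p\ge3d/(d+2)$, the convergence is also weak in $L_q$, and the trace maps $W^1_p(\Omega)$ boundedly into $L_3(\partial\Omega)$. In both cases \eqref{eq:mixed} passes to the limit. Compactly supported $\varphi$ give \eqref{eq:NS}, so the lower bound follows as before. The construction in Proposition \ref{p:rec} does not change the trace of $u$, and by \eqref{eq:modif} it preserves \eqref{eq:mixed}.
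\end{proof}

\subsection{Coercivity and convergence of minimisers}
From now on let $g=0$. For $v=(Du,\ts)\in\K$ we define the \emph{energy defect}
\[
\E(v)=\int_\Omega Du\cdot\ts\dd x-\langle f,u\rangle=\int_\Omega\Pi(v)+F\cdot Du\dd x,
\]
and we write $\E_+=\max\{\E,0\}$. The energy inequality reads $\E(v)\le0$. If $p\ge3d/(d+2)$, then $u\otimes u\in L_q$, and testing \eqref{eq:NS} with $u$ shows that $\E=0$ on $\Cc$. In that range the next theorem is a statement about $I_n$ itself. All functionals below are set to $\infty$ outside $\Cc$.

\begin{theorem}\label{t:min}
Let $p>\max\{1,p_\ast\}$ and $\D_n\to\D$. Suppose that all $\D_n$ are coercive with the same constants $c_1>0$ and $c_2$. Let $0<\kappa\le4c_1/c_3$, with $c_3$ from \eqref{eq:coerc}. Then $I_n+\kappa\E_+$ is equi-coercive on $V$ and $\Gamma$-converges exactly to $I^\ast+\kappa\E_+$. In particular, the infima converge to the minimum of $I^\ast+\kappa\E_+$, and every sequence of almost minimisers has a subsequence converging weakly to a minimiser.
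\end{theorem}

\begin{proof}
The limit $\D$ is coercive with the same constants. By \eqref{eq:coerc},
\begin{equation}\label{eq:below}
\dist(\cdot,\D_n)+\kappa\Pi\ge\frac{\kappa}{4c_1}(N-c_3),
\end{equation}
and likewise for $\D$. Together with Young's inequality for the term $F\cdot Du$, this gives $I_n(v)+\kappa\E_+(v)\ge c\int_\Omega N(v)\dd x-C$ with $c>0$.

On $\Cc$ we have $I_n+\kappa\E_+=\max\{I_n,I_n+\kappa\E\}$. The lower bound for the first entry is Theorem \ref{t:main}. For the second we argue in the same way with the integrands in \eqref{eq:below}, which are bounded below. Here we use \eqref{eq:null} and the weak continuity of $\int_\Omega F\cdot Du\dd x$. The upper bound holds because $\E$ converges along the sequences of Proposition \ref{p:rec}. Finally, $(0,-F^\circ)\in\Cc$, so the infima are bounded. The last assertion is then the usual consequence of $\Gamma$-convergence and equi-coercivity.
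\end{proof}

For $p_\ast<p<3d/(d+2)$ we do not know whether the functionals are equi-coercive without the penalty.

\section{Consistency and existence in the case of material law data}\label{s:cons}

A set $\D\subset Y\times Y$ is \emph{monotone} if $\Pi(z-y)\ge0$ for all $z,y\in\D$. It is \emph{maximal monotone} if no larger set is monotone. Examples are the graphs of continuous monotone laws, such as $\ts=|\epsilon|^{p-2}\epsilon$, and the Herschel--Bulkley relations.

\begin{theorem}\label{t:exist}
Let $p>\max\{1,p_\ast\}$, $g=0$ and $f\in W^{-1}_q(\Omega;\R^d)$. Let $\D$ be maximal monotone and coercive with $c_1>0$. Then the following holds.
\begin{enumerate}
\item\label{ex1} $I^\ast(v)=0$ if and only if $v\in\Cc$ and $v(x)\in\D$ almost everywhere.
\item\label{ex2} There is $v\in\Cc$ with $v(x)\in\D$ almost everywhere and $\E(v)\le0$.
\end{enumerate}
Consequently, for $\kappa>0$ the minimisers of $I^\ast+\kappa\E_+$ are exactly the fields described in \ref{ex2}. If $p\ge2d/(d+2)$, they solve \eqref{eq:NS} in the sense of distributions.
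\end{theorem}

\begin{proof}
\textbf{\ref{ex1}:}
We follow the separation argument of \cite[Section 6.3]{LSS}. It suffices to show that $\Q_\A\dist(z,\D)=0$ implies $z\in\D$. Choose $\psi_k\in\Tt_\A$ with $\int_{Q_0}\dist(z+\psi_k,\D)\dd x\to0$. By \eqref{eq:coerc} and \eqref{eq:null}, the integrals $\int_{Q_0}N(z+\psi_k)\dd x$ are bounded. Let $y\in\D$. Monotonicity and \eqref{eq:young} give
\[
\Pi(z'-y)\ge-\delta N(z'-y)-C_\delta\dist(z',\D)\quad\text{for all }z'\in Y\times Y.
\]
Insert $z'=z+\psi_k(x)$, integrate and use \eqref{eq:null}. Letting $k\to\infty$ and then $\delta\to0$ yields $\Pi(z-y)\ge0$. By maximality, $z\in\D$.

\noindent\textbf{\ref{ex2}, Step 1: Approximation.}
Consider the regularised relation
\[
\bigl\{(\epsilon+\tfrac1n|\ts|^{q-2}\ts,\ \ts)\colon(\epsilon,\ts)\in\D\bigr\}.
\]
As an operator acting on $\ts$, it is the sum of a maximal monotone operator and a continuous, strictly monotone, coercive map. It is therefore maximal monotone, strictly monotone and surjective \cite[Chapter II]{Brezis}. Its inverse $\ts_n\colon Y\to Y$ is everywhere defined, single-valued and maximal monotone, hence continuous. Coercivity of $\D$ gives, uniformly in $n$,
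\begin{equation}\label{eq:yosida}
N(\epsilon,\ts_n(\epsilon))\le C\bigl(c_1\,\epsilon\cdot\ts_n(\epsilon)+c_2\bigr),\qquad\dist\bigl((\epsilon,\ts_n(\epsilon)),\D\bigr)\le n^{-p}|\ts_n(\epsilon)|^q.
\end{equation}
In particular $|\ts_n(\epsilon)|\le C(1+|\epsilon|^{p-1})$.

Let $m=\max\{p,3\}$. The law $\epsilon\mapsto\ts_n(\epsilon)+\frac1n|\epsilon|^{m-2}\epsilon$ is continuous and monotone, with growth and coercivity exponent $m>3d/(d+2)$. For such a law, the classical theory \cite[Chapter 2]{Lions} provides a weak solution $u_n\in W^1_m$ of \eqref{eq:NS} with zero boundary values, and $u_n$ is an admissible test function. Put
\[
v_n=(Du_n,\ts_n(Du_n)),\qquad R_n=\tfrac1n|Du_n|^{m-2}Du_n.
\]
Then $\ts_n(Du_n)+R_n+F-u_n\otimes u_n$ is torque-free and
\[
\E(v_n)+\frac1n\int_\Omega|Du_n|^m\dd x=0.
\]
With \eqref{eq:yosida} and Young's inequality, this bounds $v_n$ in $V$ and also bounds $\frac1n\int_\Omega|Du_n|^m\dd x$. It follows that $R_n\to0$ in $L_t$, where $t=m/(m-1)\le q$, and that $\int_\Omega\dist(v_n,\D)\dd x\to0$.

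\noindent\textbf{Step 2: Passage to the limit.}
Along a subsequence, $v_n\wto v\in\K$. We apply Theorem \ref{t:compact} with $\Sigma_n=\ts_n(Du_n)+R_n+F$. It gives $v\in\Cc$ and, since $R_n\to0$ strongly, $\A v_n\to\A v$ locally in $W^{-2}_s$ for $1<s<t$. Proposition \ref{p:lsc} for $\dist(\cdot,\D)$ yields $I^\ast(v)=0$. By \ref{ex1}, $v(x)\in\D$ almost everywhere.

For $\kappa_0=4c_1/c_3$, the integrand $\dist(\cdot,\D)+\kappa_0\Pi$ is bounded below by \eqref{eq:coerc}. Proposition \ref{p:lsc} and \eqref{eq:null} then give $\E(v)\le\liminf_n\E(v_n)\le0$. This proves \ref{ex2}.

Hence the minimum of $I^\ast+\kappa\E_+$ is zero, and \ref{ex1} identifies the minimisers. If $p\ge2d/(d+2)$, then $u\in L_2$ by Sobolev embedding, and Lemma \ref{l:torque} provides the pressure.
\end{proof}

\end{document}
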